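\documentclass[11pt, oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fB}{\mathbf{B}}
\newcommand{\Bdr}{\fB_{\mathrm{dR}}}
\newcommand{\Bcris}{\fB_{\mathrm{cris}}}
\newcommand{\Acris}{\mathbf{A}_{\mathrm{cris}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\LA}{\operatorname{LA}}
\newcommand{\cond}{\mathrm{cond}}

\title[The higher analytic vectors of $\mathbf{B}_e$]{A short proof of Steingart's theorem on the higher analytic vectors of $\mathbf{B}_e$}
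\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steingart showed that the invariants of $\fB_e$ under the kernel of the cyclotomic character have non-zero first derived locally analytic vectors, and determined the analytic cohomology of the latter. We give a short proof of this theorem, based on the snake lemma, Kummer theory and classical results of Amice, Tate and Fontaine. It needs neither the comparison theorems for solid locally analytic representations nor the Fargues--Fontaine curve, and it describes the invariant classes by explicit cocycles.
\end{abstract}
\maketitle

\section*{Introduction}
Fix a prime $p$ and a finite extension $K$ of $\QQ_p$. Let $G_K$ be its absolute Galois group, $H_K$ the kernel of the cyclotomic character $\chi$, and $\Gamma_K:=G_K/H_K$. Many constructions in $p$-adic Hodge theory first take the $H_K$-invariants of a period ring and then pass to the vectors on which $\Gamma_K$ acts locally analytically. The second step is not exact. For a Banach representation $V$ of $\Gamma_K$ the defect is measured by
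$$V^{R^1la}:=H^1_{cts}(\Gamma_K,C^{an}(\Gamma_K,V)),$$
and for a colimit of Banach representations one takes the colimit of these groups. They are modules over the algebra $D$ of locally analytic distributions on $\Gamma_K$, so they have analytic cohomology groups $H^i_{an}(\Gamma_K,-):=\operatorname{Ext}^i_D(\QQ_p,-)$. The actions are specified in Section \ref{sec:analytic}.

Berger and Colmez \cite[Section 3.3]{BC16} pointed to $((\Bcris^+)^{\varphi=p})^{H_K}$ as a place where exactness fails. For $\fB_e=\Bcris^{\varphi=1}$, Porat \cite[Proposition 4.8 and Remark 4.9]{Por24} showed that the only locally analytic vectors of $\fB_e^{H_K}$ are the constants. Steingart \cite[Theorems 1 and 5.2]{Ste24} then obtained the following result, of which we give a new proof.

\begin{introtheorem}[see Theorem \ref{thm:main}]\label{thm:intro}
The module $R:=(\fB_e^{H_K})^{R^1la}$ is non-zero. More precisely, $H^0_{an}(\Gamma_K,R)$ has dimension $[K:\QQ_p]$ over $\QQ_p$, and $H^i_{an}(\Gamma_K,R)=0$ for all $i\geq1$. The same holds for the condensed cohomology of the condensed version of $R$.
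\end{introtheorem}

The proof in \cite{Ste24} rests on three substantial theorems: the comparison of continuous and derived locally analytic cohomology for solid representations, due to Rodrigues Jacinto and Rodr\'iguez Camargo \cite{RJRC22,RJRC23}; the vanishing of the higher $H_K$-cohomology of $\fB_e$, taken from Fargues and Fontaine \cite{FF18}; and Porat's computation. It also uses $H^2(G_K,\QQ_p)=0$. We use none of these. From \cite{Ste24} we keep the idea of reducing to $H^1(G_K,\QQ_p)$ by means of the fundamental exact sequence and Tate's theorem.

To describe the argument, suppose that $\Gamma_K\cong\ZZ_p$ with generator $\gamma$, and put $W=\fB_e^{H_K}$. There are three steps.
\begin{enumerate}[(1)]
\item The operator $f(x)\mapsto f(x+1)-f(x)$ is surjective on locally analytic functions. By the snake lemma, $\gamma-1$ is therefore surjective on $R$, with kernel $W/((\gamma-1)W+W^{la})$. In particular the vanishing in Theorem \ref{thm:intro} requires no arithmetic.
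\item Every additive character of $H_K$ is the coboundary of an explicit element $t^{-1}\sum_k p^k\log[\tilde u_k]$ of $\fB_e$. Together with Tate's theorem this gives $W/(\gamma-1)W\cong\Hom(G_K,\QQ_p)$, which has dimension $[K:\QQ_p]+1$.
\item Modulo $(\gamma-1)W$, the order of the pole of a locally analytic vector can always be lowered. So dividing by $W^{la}$ removes exactly one dimension.
\end{enumerate}

Each step has a precedent, although we prove all three directly. Step (1) is the one-dimensional case of the comparison in \cite{RJRC22}. Step (2) is a version for the multiplicative group of the Kummer theory over deeply ramified fields of Coates and Greenberg \cite{CG96}. Step (3) contains the argument with normalised traces behind \cite[Th\'eor\`eme 3.2]{BC16}.

Condensed mathematics enters only through Section \ref{sec:condensed}, which unwinds the definitions needed for the last sentence of Theorem \ref{thm:intro}. The other assertions do not depend on that section. We do not discuss the exact sequence of \cite[Theorem 2]{Ste24}, which is a separate result.

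\section{Notation and classical results}
We abbreviate $G:=G_K$, $H:=H_K$, $\Gamma:=\Gamma_K$ and $K_\infty:=K(\zeta_{p^\infty})$, and we write $L$ for the completion of $K_\infty$. Since $\Gamma$ is isomorphic to an open subgroup of $\ZZ_p^\times$, we can fix a decomposition
$$\Gamma=\Delta\times\gamma^{\ZZ_p}$$
with $\Delta$ finite. Banach spaces are taken over $\QQ_p$. Group cohomology and $\Hom(G,\QQ_p)$ are always continuous. A continuous linear surjection of Banach spaces over $\QQ_p$ has a continuous linear section, so short exact sequences of Banach representations give long exact sequences in cohomology.

Let $\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)$ and $t=\log[\varepsilon]$. For $n\geq0$ put
$$B_n:=t^{-n}(\Bcris^+)^{\varphi=p^n}.$$
These are Banach representations of $G$, and $\fB_e=\varinjlim_n B_n$. We use the following classical facts.

\begin{enumerate}[(A)]
\item \emph{The fundamental exact sequence} (\cite[\S5.3]{Fon94}, see also \cite[Exemple 6.4.2]{FF18}). For $n\geq0$ the map $B_n\to t^{-n}\Bdr^+/\Bdr^+$ is surjective with kernel $\QQ_p$. Thus $B_0=\QQ_p$, and for $n\geq1$ there is an exact sequence of Banach representations
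\begin{equation}\label{eq:fund}
0\to B_{n-1}\to B_n\xrightarrow{\,b\mapsto\theta(t^nb)\,}\CC_p(-n)\to0.
\end{equation}

\item \emph{Tate's theorems} (\cite[\S3]{Tat67}, see also \cite[Proposition 4.1.1]{BC08}). We have $\CC_p^H=L$, and $H^0(G,\CC_p(j))=H^1(G,\CC_p(j))=0$ for $j\neq0$. For $m\gg0$ the normalised traces extend to continuous, linear, $\Gamma$-equivariant maps $\mathrm{pr}_m\colon L\to K(\zeta_{p^m})$, and $\mathrm{pr}_m(y)\to y$ for every $y\in L$.

\item \emph{The field $L$ is perfectoid} (\cite[Lemma 3.2 and Theorem 3.7]{Sch12}). That is, the value group of $K_\infty$ is $p$-divisible, and every element of $o_{K_\infty}/p$ is a $p$-th power.

\item \emph{Local class field theory.} The space $\Hom(G,\QQ_p)\cong\Hom(K^\times,\QQ_p)$ has dimension $[K:\QQ_p]+1$.

\item \emph{Amice's theorem} (\cite{Ami64}, see also \cite[\S\S I.4, II.2]{Col10}). A continuous function $x\mapsto\sum_k\binom xk w_k$ from $\ZZ_p$ to a Banach space is locally analytic if and only if $\|w_k\|\rho^k\to0$ for some $\rho>1$. Dually, the algebra of locally analytic distributions on $\gamma^{\ZZ_p}$ is the ring $\mathcal O$ of power series in $T=\gamma-1$ which converge on the open unit disc.
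\end{enumerate}

\subsection{Galois cohomology of $B_n$}

\begin{lem}\label{lem:kummer}
For every $\eta\in\Hom(H,\QQ_p)$ there is $b\in B_1$ such that $hb-b=\eta(h)$ for all $h\in H$.
\end{lem}
\begin{proof}
For $u\in K_\infty^\times$ choose a compatible system of roots $\tilde u=(u,u^{1/p},\dots)$, and define the Kummer character $\kappa_u\colon H\to\ZZ_p$ by $h\tilde u=\varepsilon^{\kappa_u(h)}\tilde u$. By Kummer theory, every continuous character $H\to\ZZ/p$ is the reduction of some $\kappa_u$, and we are free to change $u$ by a $p$-th power. By (C) we can arrange first that $u$ is a unit, and then that $u\in1+po_{K_\infty}$.

After scaling, $\eta$ takes values in $\ZZ_p$. Successive approximation then gives
$$\eta=\sum_{k\geq0}p^k\kappa_{u_k}\qquad\text{with }u_k\in1+po_{K_\infty}.$$
The element $[\tilde u_k]-1$ lies in the divided power ideal $\ker\theta+p\Acris$ of $\Acris$, so the series $\ell_k:=\log[\tilde u_k]$ converges in $\Acris$. It satisfies $\varphi(\ell_k)=p\ell_k$ and $h\ell_k-\ell_k=\kappa_{u_k}(h)t$. Since $\Acris$ is $p$-adically complete, we can take $b:=t^{-1}\sum_kp^k\ell_k$.
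\end{proof}

\begin{prop}\label{prop:galois}
For $n\geq1$ the natural maps
$$\Hom(G,\QQ_p)\longrightarrow H^1(G,B_n)\xleftarrow{\ \mathrm{inf}\ }H^1(\Gamma,B_n^H)$$
are isomorphisms.
\end{prop}
\begin{proof}
By \eqref{eq:fund} and (B), the map $H^1(G,B_{j-1})\to H^1(G,B_j)$ is bijective for every $j\geq1$. As $B_0=\QQ_p$, the left-hand map is bijective. Lemma \ref{lem:kummer} now shows that every class in $H^1(G,B_n)$ restricts to zero on $H$. The inflation--restriction sequence gives the claim for the right-hand map.
\end{proof}

\section{Analytic vectors in dimension one}\label{sec:analytic}
In this section $V$ is an arbitrary Banach representation of $\Gamma$. We write $V^{la}$ for the space of $v\in V$ such that $x\mapsto\gamma^xv$ is locally analytic on $\ZZ_p$. Let $\LA_r$ be the Banach space of functions $\Gamma\to\QQ_p$ which are analytic on each coset of $\gamma^{p^r\ZZ_p}$. The space of locally analytic functions
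$$C^{an}(\Gamma,V)=\varinjlim_r V\widehat\otimes\LA_r$$
has two commuting actions of $\Gamma$. The first is $(g*f)(x)=gf(g^{-1}x)$, and it is used to form $V^{R^1la}:=H^1(\Gamma,C^{an}(\Gamma,V))$. The second is right translation. It extends to $D$ and makes $V^{R^1la}$ a $D$-module.

For a $\QQ_p[\Gamma]$-module $M$ consider the complex
$$\Kos(M):=[M^\Delta\xrightarrow{\gamma-1}M^\Delta]$$
in degrees $0$ and $1$. The functor $M\mapsto M^\Delta$ is exact and commutes with colimits, because it is given by the idempotent $e=|\Delta|^{-1}\sum_{\delta\in\Delta}\delta$. The next lemma is standard.

\begin{lem}\label{lem:koszul}\leavevmode
\begin{enumerate}[(i)]
\item For every $D$-module $M$ and every $i$ we have $H^i_{an}(\Gamma,M)=H^i(\Kos(M))$.
\item Let $M$ be $V$, or $C^{an}(\Gamma,V)$ with the $*$-action. Then there is a natural isomorphism $H^1(\Gamma,M)\cong M^\Delta/(\gamma-1)M^\Delta$, which sends a cocycle $c$ vanishing on $\Delta$ to $c(\gamma)$.
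\end{enumerate}
\end{lem}
\begin{proof}
By (E) we have $D=\mathcal O[\Delta]$ and $eD\cong\mathcal O$. Hence $0\to eD\xrightarrow{\gamma-1}eD\to\QQ_p\to0$ is a projective resolution, which gives (i).

For (ii), averaging over $\Delta$ shows that $H^1(\Gamma,M)=H^1(\gamma^{\ZZ_p},M^\Delta)$. A continuous cocycle $c$ on $\gamma^{\ZZ_p}$ is determined by $c(\gamma)$, so it remains to see that every $m\in M^\Delta$ occurs as such a value. As $m$ lies in a Banach representation, namely $V$ or some $V\widehat\otimes\LA_r$, the Mahler coefficients $(\gamma-1)^km$ of its orbit map tend to zero there. Thus $c(\gamma^x):=\sum_{k\geq1}\binom xk(\gamma-1)^{k-1}m$ is continuous in $x$. It equals $(1+\gamma+\dots+\gamma^{x-1})m$ for $x\in\NN$, so by density it is a cocycle.
\end{proof}

We now put
$$Q(V):=W/\big((\gamma-1)W+W^{la}\big),\qquad\text{where }W:=V^\Delta.$$

\begin{prop}\label{prop:snake}
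The complex $\Kos(V^{R^1la})$ has cohomology only in degree $0$. The inclusion of the constant functions $V\to C^{an}(\Gamma,V)$ induces an isomorphism
$$Q(V)\cong H^0(\Kos(V^{R^1la})),$$
which is natural in $V$.
\end{prop}
\begin{proof}
A function on $\Gamma$ is fixed by both actions of $\Delta$ if and only if it factors over $\Gamma/\Delta\cong\ZZ_p$ and takes values in $W$. The locally analytic functions of this kind form the space $C:=C^{an}(\ZZ_p,W)$. Let $\gamma$ act on $C$ through the values, and let $(\tau f)(x):=f(x+1)$. Then the $*$-action of $\gamma$ is $\gamma\tau^{-1}$, and right translation by $\gamma$ is $\tau$. By Lemma \ref{lem:koszul}(ii) and the exactness of $\Delta$-invariants,
$$\Kos(V^{R^1la})=\big[C/(\gamma-\tau)C\xrightarrow{\tau-1}C/(\gamma-\tau)C\big].$$
Since $(\tau-1)\binom x{k+1}=\binom xk$, it follows from (E) that the sequence
$$0\to W\to C\xrightarrow{\tau-1}C\to0$$
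is exact. The snake lemma for its endomorphism $\gamma-\tau$ gives an exact sequence
$$C^{\gamma=\tau}\xrightarrow{\ \partial\ }W/(\gamma-1)W\to C/(\gamma-\tau)C\xrightarrow{\tau-1}C/(\gamma-\tau)C\to0.$$
It remains to find the image of $\partial$. The elements of $C^{\gamma=\tau}$ are exactly the orbit maps $f(x)=\gamma^xw$ with $w\in W^{la}$. For such an $f$ choose $F\in C$ with $(\tau-1)F=f$ and $F(0)=0$, so that $F(1)=w$. Then $\partial(f)$ is the class of the constant function $(\gamma-\tau)F$, whose value at $0$ is $-w$. So the image of $\partial$ is the image of $W^{la}$.
\end{proof}

\section{From classical to condensed}\label{sec:condensed}
Let $V=\varinjlim_nV_n$ be a countable inductive limit of Banach representations of $\Gamma$ along closed embeddings. The condensed version of $V^{R^1la}=\varinjlim_nV_n^{R^1la}$ considered in \cite{Ste24} is
$$\underline V^{R^1la}:=H^1_{\cond}\big(\Gamma,\underline V\otimes^{\mathbb L}_{\QQ_{p,\blacksquare}}\underline{C^{an}(\Gamma,\QQ_p)}\big),$$
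with the two actions of Section \ref{sec:analytic}. To evaluate it we need three basic facts.
\begin{enumerate}[(a)]
\item The derived solid tensor product commutes with filtered colimits. For two Banach spaces it is their completed tensor product, placed in degree $0$ (\cite[\S3]{RJRC22}, \cite[Appendix A]{Bos21}).
\item In a countable inductive limit of Banach spaces along closed embeddings, or along compact injections, every compact subset is a compact subset of one of the terms (\cite[\S\S11.1, 11.3]{PGS10}). Hence $\underline V=\varinjlim_n\underline{V_n}$ and $\underline{C^{an}(\Gamma,\QQ_p)}=\varinjlim_r\underline{\LA_r}$.
\item The condensed cohomology of a solid representation $M$ is computed by $\mathbf R\underline{\Hom}_\Lambda(\QQ_p,M)$, where $\Lambda=\underline{\ZZ_p[[T]]}[1/p][\Delta]$ is the solid group ring (\cite[Appendix B]{Bos21}). The resolution $0\to e\Lambda\xrightarrow{T}e\Lambda\to\QQ_p\to0$ identifies this complex with $\Kos(M)$.
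\end{enumerate}

\begin{prop}\label{prop:condensed}
We have $\underline V^{R^1la}(*)=V^{R^1la}$ and $H^i_{\cond}(\Gamma,\underline V^{R^1la})=0$ for $i\geq1$. If every $H^1(\Gamma,V_n)$ is finite-dimensional, then
$$H^0_{\cond}(\Gamma,\underline V^{R^1la})\cong\varinjlim_n\underline{Q(V_n)}.$$
\end{prop}
\begin{proof}
Let $S$ be an extremally disconnected profinite set. Evaluation at $S$ is exact and commutes with colimits. The continuous functions $C(S,V_n)$ form a Banach representation, and $C(S,V_n\widehat\otimes\LA_r)=C(S,V_n)\widehat\otimes\LA_r$. So (a)--(c) and Lemma \ref{lem:koszul}(ii) give
$$\underline V^{R^1la}(S)=\varinjlim_nC(S,V_n)^{R^1la}.$$
By (c) and Proposition \ref{prop:snake}, the group $H^i_{\cond}(\Gamma,\underline V^{R^1la})(S)$ vanishes for $i\geq1$ and equals $\varinjlim_nQ(C(S,V_n))$ for $i=0$.

Suppose that $H^1(\Gamma,V_n)$ is finite-dimensional. Put $W:=V_n^\Delta$ and let $q\colon W\to Q(V_n)$ be the projection. It suffices to show that $f\mapsto q\circ f$, which is natural in $S$ and $n$, induces an isomorphism $Q(C(S,V_n))\cong C(S,Q(V_n))$. By Lemma \ref{lem:koszul}(ii) there are finite-dimensional subspaces $A\subseteq W^{la}$ and $Y\subseteq W$ such that $q|_Y$ is bijective and
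$$W\oplus A\oplus Y\to W,\qquad(w,a,y)\mapsto(\gamma-1)w+a+y$$
is surjective. This map has a continuous linear section. It follows that $q$ is continuous and that
$$C(S,W)=(\gamma-1)C(S,W)+C(S,A)+C(S,Y).$$
Moreover $C(S,A)=C(S,\QQ_p)\otimes A$ is contained in $C(S,W)^{la}$, and every element of $C(S,W)^{la}$ takes values in $W^{la}$. We therefore have well-defined maps
$$C(S,Y)\to Q(C(S,V_n))\xrightarrow{f\mapsto q\circ f}C(S,Q(V_n)).$$
The first is surjective and the composite is bijective, so the second is bijective.
\end{proof}

\section{Analytic vectors of $\fB_e$ modulo $\gamma-1$}
Let $W_n:=(B_n^H)^\Delta$.

\begin{lem}\label{lem:pole}
For every $n\geq0$ we have $W_n^{la}\subseteq\QQ_p+(\gamma-1)W_n$.
\end{lem}
\begin{proof}
We use induction on $n$, starting from $W_0=\QQ_p$. Let $n\geq1$ and $w\in W_n^{la}$, and put $y:=\theta(t^nw)\in\CC_p^H=L$. The function
$$x\mapsto\gamma^xy=\chi(\gamma^x)^n\,\theta(t^n\gamma^xw)$$
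is locally analytic, so it is given by a power series on some disc $p^r\ZZ_p$. For $m\gg0$ the function $x\mapsto\mathrm{pr}_m(\gamma^xy)=\gamma^x\mathrm{pr}_m(y)$ is given by a power series on the same disc. It is constant near $0$, and hence on the whole disc. Letting $m\to\infty$, we see that $g:=\gamma^{p^r}$ fixes $y$.

Put $\lambda:=\chi(g)^n\neq1$ and $w':=\lambda gw-w\in W_n^{la}$. Then $\theta(t^nw')=gy-y=0$. By \eqref{eq:fund}, the vector $w'$ lies in the closed subrepresentation $W_{n-1}$ of $W_n$, and therefore in $W_{n-1}^{la}$. The induction hypothesis gives
$$(\lambda-1)w=w'-\lambda(g-1)w\in\QQ_p+(\gamma-1)W_n,$$
since $\gamma-1$ divides $g-1$. Dividing by $\lambda-1$ completes the proof.
\end{proof}

\begin{cor}\label{cor:Q}
Let $X:=\Hom(G,\QQ_p)/\QQ_p\log\chi$. For $n\geq1$ there are isomorphisms $Q(B_n^H)\cong X$, compatible with the inclusions $B_n\subseteq B_{n+1}$.
\end{cor}
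\begin{proof}
Proposition \ref{prop:galois} and Lemma \ref{lem:koszul}(ii) give compatible isomorphisms $\Hom(G,\QQ_p)\cong W_n/(\gamma-1)W_n$. The character $\log\chi$ factors over $\Gamma/\Delta$, so it corresponds to the class of the constant $\log\chi(\gamma)\in\QQ_p^\times$. The constants are locally analytic, and by Lemma \ref{lem:pole} this class spans the image of $W_n^{la}$.
\end{proof}

\section{Main result}

\begin{thm}\label{thm:main}
Let $R:=(\fB_e^H)^{R^1la}=\varinjlim_n(B_n^H)^{R^1la}$ and $\mathcal R:=(\underline{\fB_e^H})^{R^1la}$.
\begin{enumerate}[(i)]
\item We have $H^0_{an}(\Gamma,R)\cong\QQ_p^{[K:\QQ_p]}$, and $H^i_{an}(\Gamma,R)=0$ for $i\geq1$.
\item We have $H^0_{\cond}(\Gamma,\mathcal R)\cong\underline{\QQ_p}^{[K:\QQ_p]}$, and $H^i_{\cond}(\Gamma,\mathcal R)=0$ for $i\geq1$.
\end{enumerate}
In particular $R=\mathcal R(*)$ does not vanish.
\end{thm}
\begin{proof}
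By Lemma \ref{lem:koszul}(i) and the exactness of filtered colimits,
$$H^i_{an}(\Gamma,R)=\varinjlim_{n\geq1}H^i\big(\Kos((B_n^H)^{R^1la})\big).$$
By Proposition \ref{prop:snake} this is zero for $i\geq1$ and equals $\varinjlim_nQ(B_n^H)$ for $i=0$. By Corollary \ref{cor:Q} the last colimit is $X$, which has dimension $[K:\QQ_p]$ by (D). This proves (i).

For $n\geq1$ the space $H^1(\Gamma,B_n^H)$ is finite-dimensional by Proposition \ref{prop:galois} and (D), and $B_n^H\to B_{n+1}^H$ is a closed embedding by \eqref{eq:fund}. So Proposition \ref{prop:condensed} applies with $V_n=B_n^H$, and together with Corollary \ref{cor:Q} it gives (ii).
\end{proof}

\begin{rem}
The isomorphism $X\cong H^0_{an}(\Gamma,R)$ is explicit and does not depend on $\gamma$. Given $\eta\in\Hom(G,\QQ_p)$, let $b\in B_1$ be attached to $\eta|_H$ by Lemma \ref{lem:kummer}. The cocycle
$$g\mapsto\eta(g)-(gb-b)$$
vanishes on $H$, so it is a cocycle on $\Gamma$ with values in $B_1^H$. Regarding its values as constant functions on $\Gamma$, we obtain the class in $R$ which corresponds to $\eta$. This class is zero if and only if $\eta$ is a multiple of $\log\chi$. For example, any non-zero unramified $\eta$ gives a non-zero element of $R$. The proof also shows that Theorem \ref{thm:main} remains true when $\fB_e$ is replaced by a single $B_n$ with $n\geq1$.
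\end{rem}

\end{document}
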